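\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newcommand{\pont}{\hspace{-6pt}{\bf.\ }}
\newcommand{\qed}{\unskip\nobreak\quad$\Box$\medskip}

\title{Almost partitioning $2$-edge-colored graphs by monochromatic
cycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Bar\'at, Gerbner, Gy\'arf\'as and S\'ark\"ozy used the
Regularity Lemma to show that in a $2$-edge-colored $n$-vertex graph
with fixed independence number $\alpha$, at most $2\alpha$ vertex
disjoint monochromatic cycles cover all but $o(n)$ vertices. We give a
short direct proof whose only outside tools are the theorems of Menger
and K\"onig. It also gives more: for every $n$ and $\alpha$, at most
$\alpha$ red and at most $\alpha$ blue cycles suffice, and at most
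$13\alpha n^{2/3}$ vertices are left uncovered.
\end{abstract}

\section{Background, statement of the result.}

This note is about covering an edge-colored graph with few vertex
disjoint monochromatic cycles. In exact partition results, a single
edge, a single vertex and the empty set also count as cycles. Our proof
does not need this convention.

Lehel conjectured that a red-blue colored complete graph can always be
partitioned into a red cycle and a blue cycle. For large complete
graphs, \L uczak, R\"odl and Szemer\'edi \cite{LRS} proved this with the
Regularity Lemma, and Allen \cite{A} proved it without. Bessy and
Thomass\'e \cite{BT} settled it in full.

For other host graphs a natural parameter is the independence number
$\alpha(G)$. P\'osa \cite{posa} showed that $\alpha(G)$ cycles suffice
to partition an uncolored graph $G$, and S\'ark\"ozy \cite{SA} proposed
a colored version.

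\begin{conjecture}\pont\label{saconj}
Every $t$-edge-colored graph $G$ has a vertex partition into at most
$t\alpha(G)$ monochromatic cycles.
\end{conjecture}

Pokrovskiy \cite{PO} refuted this for $t\ge3$. Recently Li and Wang
\cite{LW} showed that for large $t$ it fails even if $o(n)$ of the $n$
vertices may be left out. For two colors, Balogh, Bar\'at, Gerbner,
Gy\'arf\'as and S\'ark\"ozy proved the conjecture asymptotically
\cite[Theorem 1.4]{BBGGS}.

\begin{theorem}\pont\label{old}
Given $\eta>0$ and a positive integer $\alpha$, there is an $n_0$ such
that in each $2$-edge-colored graph with $n\ge n_0$ vertices and
independence number $\alpha$, some family of at most $2\alpha$ vertex
disjoint monochromatic cycles misses at most $\eta n$ vertices.
\end{theorem}

Their proof, the only one we know of, has four stages. The statement is
first proved for connected matchings. A multicolor Ramsey argument then
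makes it tolerate a few exceptional edges. That version is applied to
the reduced graph of a regular partition, and finally the matchings are
lifted to cycles. The resulting $n_0$ is of tower type. We work in the
graph itself, use none of these stages, and obtain a stronger statement.

\begin{theorem}\pont\label{main}
Let $G$ be an $n$-vertex graph with $\alpha(G)=\alpha$ whose edges are
colored red and blue. Then $G$ has a family of vertex disjoint cycles,
at most $\alpha$ red and at most $\alpha$ blue, that covers all but at
most $13\alpha n^{2/3}$ vertices.
\end{theorem}

Theorem~\ref{old} follows with $n_0=\lceil(13\alpha/\eta)^3\rceil$. The
number $2\alpha$ cannot be lowered. Take $\alpha$ disjoint copies of
$K_{4m}$, and in each copy color a $K_{3m}$ blue and the other edges
red. A monochromatic cycle has at most $3m$ vertices, so $2\alpha-1$ of
them miss at least $m=n/(4\alpha)$ vertices. Whether the error term in
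Theorem~\ref{main} can be made independent of $n$
(see \cite[Conjecture 1.3]{BBGGS}) is not decided here.

The proof rests on two lemmas. In Section~\ref{split} we delete a few
vertices so that, in each monochromatic component, removing one longest
cycle destroys all long cycles. In Section~\ref{konig} we find components
for which this removal lowers a certain independence number by at least
one per cycle. There is one such number for each color, and both start at
most $\alpha$.

Several ideas are borrowed. Paying for a cycle with a drop in the
independence number is P\'osa's method \cite{posa}. Applying K\"onig's
theorem to the monochromatic components is due to Gy\'arf\'as \cite{GY}.
In \cite{BBGGS} the components it selects are exhausted by largest
matchings, and our longest cycles play the same role. The rerouting step
in Lemma~\ref{clean}, combined with Menger's theorem, is standard in work
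on longest cycle transversals; see \cite{LMM}. In a related spirit,
DeBiasio and Nelsen \cite{DN} pass to robustly connected monochromatic
components, and Pokrovskiy \cite{PO2} finds cycles whose removal leaves a
sparse graph.

\section{Splitting the monochromatic components.}\label{split}

Fix $G$ as in Theorem~\ref{main}. We may assume $n\ge3$. Put
$d=n^{2/3}>2$, write $|C|$ for the number of vertices of a cycle $C$, and
call $C$ {\em long} if $|C|>d$.

A {\em red component} of a subgraph $H\subseteq G$ is a component of the
graph on $V(H)$ formed by the red edges of $H$. Thus it has only red
edges, and it may be a single vertex. Blue components are defined in the
same way.

For disjoint vertex sets $S$ and $T$, an {\em $S$--$T$ path} starts in
$S$, ends in $T$, and has no other vertex in $S\cup T$.

\begin{theorem}[Menger]\pont\label{menger}\footnote{Theorem 3.3.1 in
\cite{D}.}
The maximum number of vertex disjoint $S$--$T$ paths in a graph equals
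the minimum size of a vertex set meeting every $S$--$T$ path.
\end{theorem}

\begin{lemma}\pont\label{clean}
Every induced subgraph $H$ of $G$ has a set $X$ of at most $2d$ vertices
with the following property. If $K$ is a monochromatic component of $H-X$
and $C$ is a longest cycle of $K$, then $K-V(C)$ has no long cycle.
\end{lemma}

\noindent{\bf Proof.}
For $X\subseteq V(H)$, let $s(X)$ count the ordered triples $(u,v,c)$
such that $c$ is a color and $u,v$ lie in the same component of color $c$
of $H-X$. Choose $X$ to minimize
\[
d^2|X|+s(X).
\]
Comparison with the empty set gives
$d^2|X|\le s(\emptyset)\le 2n^2=2d^3$, so $|X|\le 2d$.

Let $K$ and $C$ be as in the statement, and suppose that $K-V(C)$ has a
long cycle $C'$. Take a largest family of vertex disjoint
$V(C)$--$V(C')$ paths in $K$, and let $m\ge1$ be its size. We claim that
\begin{equation}\label{few}
m\le 2|C|/|C'|.
\end{equation}
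For $m\le2$ this holds because $|C|\ge|C'|$. For $m\ge3$, the paths cut
$C$ into $m$ arcs, one of which has at most $|C|/m$ edges. Replace this
arc by the two paths that start at its ends, joined through the longer
arc of $C'$ between them. The result is a cycle of $K$ with more than
$|C|-|C|/m+|C'|/2$ edges. As $C$ is longest, (\ref{few}) follows.

By Theorem~\ref{menger}, some set $Y\subseteq V(K)$ of size $m$ meets
every $V(C)$--$V(C')$ path in $K$. Deleting $Y$ creates no new triple. It
destroys all $2|C||C'|$ triples in which $c$ is the color of $K$ and one
of $u,v$ is on $C$ while the other is on $C'$. Hence, by (\ref{few}),
\[
s(X)-s(X\cup Y)\ \ge\ 2|C||C'|\ \ge\ m|C'|^2\ >\ d^2|Y|.
\]
So $X\cup Y$ is a better choice than $X$, a contradiction. \qed

We also need the following familiar fact.
\begin{equation}\label{deg}
\mbox{A nonempty graph with no long cycle has a vertex of degree at most
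$d$.}
\end{equation}
Indeed, an end of a longest path has all its neighbors on the path. If it
has more than $d$ of them, the farthest one closes a long cycle.

\section{Applying K\"onig's theorem.}\label{konig}

\begin{theorem}[K\"onig]\pont\label{kon}\footnote{Theorem 2.1.1 in
\cite{D}; parallel edges affect neither quantity.}
In a bipartite multigraph, the maximum size of a matching equals the
minimum size of a set of vertices meeting every edge.
\end{theorem}

For an induced subgraph $H$ of $G$, let $R(H)$ be the set of vertices
whose red component in $H$ contains a long cycle. Define $B(H)$ likewise
for blue. When vertices are deleted from $H$, these two sets can only
shrink.

\begin{lemma}\pont\label{choose}
Suppose that $R=R(H)$ and $B=B(H)$ are not both empty. Then, possibly
after exchanging the two colors, there are $k\ge1$ red components
$K_1,\dots,K_k$ of $H$, whose union has vertex set $W\subseteq R$, and an
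independent set $I\subseteq W$ of size $k$, such that at most $d$
vertices of $R\setminus W$ have a neighbor in $I$.
\end{lemma}

\noindent{\bf Proof.} We compare $R$ and $B$.

\underline{Case 1:} $R\ne B$, say $R\setminus B\ne\emptyset$. There is no
long blue cycle inside $R\setminus B$, so by (\ref{deg}) some
$v\in R\setminus B$ has at most $d$ blue neighbors in $R\setminus B$. It
has no blue neighbor in $B$, since $B$ is a union of blue components. All
its red neighbors lie in its red component $K_1$. Take $k=1$ and
$I=\{v\}$.

\underline{Case 2:} $R=B$. This set is partitioned both into red
components and into blue components. Make these components the two sides
of a bipartite multigraph, in which each $v\in R$ gives an edge $e_v$
joining the red and the blue component of $v$. By Theorem~\ref{kon} there
are a matching $M$ and a set $Q$ of components meeting every edge, with
$|M|=|Q|\ge1$. Consequently each edge of $M$ has exactly one end in $Q$,
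and each member of $Q$ is an end of an edge of $M$.

By symmetry we may assume that $Q$ has a red member. Let $K_1,\dots,K_k$
be all its red members, let $e_{v_i}$ be the edge of $M$ at $K_i$, and
put $I=\{v_1,\dots,v_k\}$. No two of these vertices share a red or a blue
component, so $I$ is independent. A red neighbor of $v_i$ in $H$ lies in
$K_i$. A blue neighbor $u$ of $v_i$ in $H$ lies in the blue component of
$v_i$, which is not in $Q$. The red end of $e_u$ is therefore in $Q$,
that is, $u\in W$. Thus no vertex of $R\setminus W$ has a neighbor in
$I$. \qed

\subsection{Collecting the cycles.}

\noindent{\bf Proof of Theorem~\ref{main}.}
Start with $H=G$ and repeat the following steps.
\begin{enumerate}
\item Discard from $H$ the set $X$ given by Lemma~\ref{clean}.
\item If now $R(H)=B(H)=\emptyset$, stop.
\item Otherwise apply Lemma~\ref{choose}; say it gives red components,
the blue case being symmetric. Select a longest cycle $C_i$ of each $K_i$
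and remove its vertices from $H$. Also discard the set $Z$ of the at most
$d$ vertices of $R\setminus W$ that have a neighbor in $I$.
\end{enumerate}
The selected cycles are monochromatic and vertex disjoint. To count them,
let $r(H)$ and $b(H)$ be the independence numbers of $G[R(H)]$ and
$G[B(H)]$, where the empty graph has independence number $0$. Both are at
most $\alpha$ at the start, and neither ever increases.

Suppose that Step 3 selects $k$ red cycles and turns $H$ into $H'$. If a
vertex of $K_i$ remains in $H'$, then its red component in $H'$ is
contained in $K_i-V(C_i)$, which has no long cycle by Step 1. Hence
\[
R(H')\subseteq R(H)\setminus(W\cup Z).
\]
So no vertex of $R(H')$ belongs to $I$ or has a neighbor in $I$. Adding
$I$ to a largest independent subset of $R(H')$ gives an independent
subset of $R(H)$, and therefore
\[
r(H')\le r(H)-k.
\]
In the same way, selecting $k$ blue cycles lowers $b$ by at least $k$.
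Thus at most $\alpha$ cycles of each color are selected.

It remains to count the uncovered vertices. Step 3 is executed at most
$2\alpha$ times and Step 1 at most $2\alpha+1$ times, so the number of
discarded vertices is at most
\[
2\alpha d+(2\alpha+1)2d\le 8\alpha d.
\]
The final graph $H$ has no long monochromatic cycle. Repeated use of
(\ref{deg}) shows that any $p$ of its vertices span at most $dp$ edges of
each color. So every nonempty induced subgraph of $H$ has a vertex of
degree at most $4d$. Keep choosing such a vertex and deleting it together
with its neighbors. The chosen vertices are independent, so $H$ is
exhausted after at most $\alpha$ choices, and
$|V(H)|\le\alpha(4d+1)\le5\alpha d$. Altogether at most
$13\alpha d=13\alpha n^{2/3}$ vertices are uncovered. \qed

\end{document}
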